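# The correlation length of the area-tilted line ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and Winstein proved that the Brownian line ensemble with geometric area tilts of ratio $\lambda$ has exponentially decaying correlations when $\lambda$ is large. They conjectured the same for all $\lambda>1$, with correlation length of order $(\lambda-1)^{-1/3}$ as $\lambda\downarrow1$. We prove both statements and identify the asymptotic constant. We also determine the spectral gap of the $n$-line ensemble up to universal constants, for all $n$ and $\lambda$.

## 1. Introduction

Fix $n\ge1$ and $\lambda\ge1$, and put
$$a_i=2\lambda^{i-1},\qquad \Omega=\{x_1>\dots>x_n>0\},\qquad V(x)=\sum_i a_ix_i .$$
Let $H=-\frac12\Delta+V$ on $\Omega$ with Dirichlet boundary conditions. Write $E_n$ for its lowest eigenvalue, $\psi>0$ for its normalized ground state, and $\gamma_n^\lambda$ for its spectral gap.

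The stationary $n$-line ensemble $\mathbf X_n$ is the local limit of $n$ non-intersecting Brownian bridges above a wall, weighted by $\exp(-\sum_i a_i\int X^i)$. It is the stationary diffusion $dX=\nabla\log\psi(X)\,dt+dB$, whose generator has gap $\gamma_n^\lambda$ [DLZ]. For $\lambda>1$, $\mathbf X_n$ converges weakly to the $\lambda$-tilted line ensemble $\mathbf X=(X^1>X^2>\cdots)$; see [CIW] and [CG, §2.2]. These two facts are the only results on line ensembles that we use.

### Previous results

- Dembo, Lubetzky and Zeitouni [DLZ] proved $\gamma_n^\lambda>0$, with no control in $n$.
- Caputo and Ganguly [CG] proved $|\mathrm{Cov}(X^1(0),X^1(t))|\le C\exp(-c(\log t)^{3/7})$ for every $\lambda>1$.
- Ganguly and Winstein [GW] proved that there are unspecified $\lambda_0,C,\gamma>0$ such that, for $\lambda\ge\lambda_0$, one has $\inf_n\gamma_n^\lambda\ge\gamma$ and $0\le \mathrm{Cov}(X^i(0),X^j(t))\le C\lambda^{-(i+j-2)/3}e^{-\gamma t}$.

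To my knowledge these are the best known bounds. The extension to all $\lambda>1$ and the exponent $1/3$ are predicted in [GW, §§1.3–1.4].

### New results

Let $N=\sum_{i=0}^{n-1}\lambda^{-i}$. This is comparable to $\min\{n,\lambda/(\lambda-1)\}$.

**Theorem 1.** There is a universal constant $C$ such that, for all $n\ge1$ and $\lambda\ge1$,
$$\tfrac34N^{-1/3}\le\gamma_n^\lambda\le CN^{-1/3}.$$

**Theorem 2.** For every $\lambda>1$ the limit $\gamma(\lambda)=\lim_n\gamma_n^\lambda$ exists, and $\gamma(\lambda)\ge\frac34(1-1/\lambda)^{1/3}$. Moreover:

(a) For all $i,j$ and $t\ge0$,
$$0\le\mathrm{Cov}(X^i(0),X^j(t))\le(1-1/\lambda)^{-1/3}\lambda^{-(i+j-2)/3}e^{-\gamma(\lambda)t}.$$

(b) If $F,G\in L^2$ are functions of $\mathbf X|_{(-\infty,0]}$ and $\mathbf X|_{[t,\infty)}$ respectively, then $|\mathrm{Cov}(F,G)|\le e^{-\gamma(\lambda)t}\sqrt{\mathrm{Var}F\,\mathrm{Var}\,G}$.

(c) As $t\to\infty$, $e^{\gamma(\lambda)t}\,\mathrm{Cov}(X^1(0),X^1(t))$ converges to a limit in $(0,\infty)$.

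Parts (a) and (b) also hold for $\mathbf X_n$, with rate $\gamma_n^\lambda$.

Thus $1/\gamma(\lambda)$ is the exact correlation length.

**Theorem 3.** As $\lambda\downarrow1$, $\gamma(\lambda)\sim\kappa(\lambda-1)^{1/3}$, where
$$\kappa=\Big(\frac{36}{\pi}\Big)^{1/3}\sqrt{\sigma_1},\qquad 
\sigma_1=\inf_{0\neq u\in C_c^\infty([0,\infty))}\frac{\int_0^\infty(e^s-1)^{4/3}u'(s)^2\,ds}{\int_0^\infty u(s)^2\,ds}.$$

A rough numerical evaluation gives $\kappa\approx2.4$. Along the way we obtain a weighted log-Sobolev inequality (Proposition 5.1) and the limit shape as $\lambda\downarrow1$ (Proposition 6.1).

### Method and credits

The gradient of the Markov semigroup evolves under a positivity-preserving semigroup $Q_t$. Since $\Omega$ is a cone and $V$ is linear, $Q_t$ satisfies the exact identity $\int_0^\infty t\,Q_ta\,dt=x/3$. This gives the lower bound on the gap. For Theorem 3 we treat the lines as fermions and derive a closed limiting equation for the first excited state.

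The semigroup $Q_t$ is the Helffer–Sjöstrand representation [HS, DGI]. Its order properties are infinitesimal versions of height monotonicity [CH, CIW] and gap monotonicity [AH]. Double commutators and dilated trial states come from the sum-rule method in physics [BLM, St]. The entropy argument follows [BE]. Log-concavity was applied to line ensembles in [Wu]. Combined with [KLS] and moment bounds, it would already give a uniform gap for each $\lambda>1$, but we do not use that route.

## 2. Notation and a virial identity

Let $\mathbb P=\psi^2dx$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ refer to $\mathbb P$, while $(\cdot,\cdot)$ and $\|\cdot\|$ refer to Lebesgue $L^2$. All functions are real. Put
$$K=\psi^{-1}(H-E_n)\psi,\qquad P_t=e^{-tK},\qquad \mathcal E(u)=\tfrac12\mathbb E|\nabla u|^2,\qquad\gamma=\gamma_n^\lambda .$$
If $q$ is the quadratic form of $H$, then $\mathcal E(u)=q(u\psi)-E_n\|u\psi\|^2$, and $C_c^\infty(\Omega)$ is a form core. The spectrum is discrete. If $Kf=\theta f$ and $F$ is in the form domain, then
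$$2\theta\langle f,F\rangle=\mathbb E[\nabla f\cdot\nabla F].\tag{2.1}$$
In Sections 2–5, $c$ and $C$ denote universal positive constants.

Every eigenfunction of $H$ extends by odd reflections to an eigenfunction on $\mathbb R^n$. The extended potential is Lipschitz and tends to infinity. By Agmon and interior Schauder estimates, the extension is $C^2$, and it decays exponentially together with its first two derivatives. This justifies the integrations by parts and the differentiation of trial states below.

**Lemma 2.1.** Let $Kf=\theta f$ with $\theta>0$. Let $p$ be smooth and odd with $p''$ compactly supported, and put $G(x)=\sum_i\int_0^{x_i}p$. Then
$$\theta^2\langle f,G\rangle=\sum_i\big\langle f,\,a_ip(x_i)+\tfrac14p'''(x_i)\big\rangle-\sum_i\int_\Omega p'(x_i)\,\partial_i\psi\,\partial_i(f\psi).\tag{2.2}$$
In particular,
$$\theta^2\langle f,|x|^2\rangle=6\langle f,V\rangle.\tag{2.3}$$

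*Proof.* On $\mathbb R^n$ we have $[H,G]=-\sum_i(p(x_i)\partial_i+\frac12p'(x_i))$ and, as quadratic forms,
$$[H,[H,G]]=\sum_i\big(\partial_i\,p'(x_i)\,\partial_i+\tfrac14p'''(x_i)+p(x_i)\,\partial_iV\big).$$
Take the matrix element between the extensions of $\psi$ and $f\psi$. The integrands are reflection invariant, so we get (2.2). For (2.3), take $p(y)=2y$ and use $(\psi,H(f\psi))=0$, which says $\int\nabla\psi\cdot\nabla(f\psi)=-2\langle f,V\rangle$. ∎

## 3. Cutting the ensemble, and the upper bound

Put $x_{n+1}=0$ and define
$$g_k=x_k-x_{k+1},\qquad \alpha_k=\nabla g_k,\qquad A_k=a_1+\dots+a_k,\qquad D_k=\partial_1+\dots+\partial_k .$$
In the coordinates $g\in(0,\infty)^n$ we have $D_k=\partial/\partial g_k$ and
$$q(\varphi)=\tfrac12\sum_{j,k}(\alpha_j\cdot\alpha_k)(D_j\varphi,D_k\varphi)+\sum_kA_k(\varphi,g_k\varphi).\tag{3.1}$$
Let $-\omega=-2.338\ldots$ be the first zero of the Airy function.

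A set of cuts $S\subset\{1,\dots,n\}$ splits $\{1,\dots,n+1\}$ into intervals, called blocks: the cut $k$ separates $k$ from $k+1$. The gap $g_k$ is *internal* to a block $B$ if $k,k+1\in B$. Let $E_B$ be the Dirichlet ground state energy of (3.1) when only the gaps internal to $B$ are kept. For a singleton, $E_B=0$.

Define the centre-of-mass kinetic energy $t_B(\varphi)=\|\sum_{i\in B}\partial_i\varphi\|^2/(2|B|)$ if $n+1\notin B$, and $t_B=0$ otherwise. Define the internal energy
$$q_B(\varphi)=\tfrac12\sum_{i\in B,\,i\le n}\|\partial_i\varphi\|^2-t_B(\varphi)+\sum_{k:\,k,k+1\in B}A_k(\varphi,g_k\varphi).$$

**Lemma 3.1.** If $\|\varphi\|=1$, then $q_B(\varphi)\ge E_B$. Also
$$\sum_BE_B\le E_n\le\sum_BE_B+\omega\sum_{k\in S}A_k^{2/3}.\tag{3.2}$$
Consequently
$$\sum_B\big(q_B(\varphi)-E_B\big)+\sum_Bt_B(\varphi)+\sum_{k\in S}A_k(\varphi,g_k\varphi)\le q(\varphi)-E_n+\omega\sum_{k\in S}A_k^{2/3},\tag{3.3}$$
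and every term on the left is nonnegative.

*Proof.* Extend $\varphi$ by zero. Fix the coordinates outside $B$ and, if $n+1\notin B$, the centre of mass of $B$. On this slice $q_B$ is the form defining $E_B$. Integrating over slices gives $q_B(\varphi)\ge E_B$. Since
$$q(\varphi)=\sum_B(q_B+t_B)(\varphi)+\sum_{k\in S}A_k(\varphi,g_k\varphi),$$
it remains only to prove the upper bound in (3.2).

Take the product of the block ground states and, for each $k\in S$, the Dirichlet ground state of $-d^2/dg_k^2+A_kg_k$ on $(0,\infty)$. The latter has energy $\omega A_k^{2/3}$. Cross terms between different factors vanish in (3.1), since each is the integral of a total derivative. As $|\alpha_k|^2\le2$, the bound follows. ∎

**Corollary 3.2.** For all $i,k\le n$ and all $u$ in the form domain,
$$\mathbb E[x_1u^2]\le N^{2/3}\big(8.4\,\|u\|_2^2+2.25\,\mathcal E(u)\big),\qquad \mathbb Ex_i\le8.4\,N^{2/3}\lambda^{-(i-1)/3},\tag{3.4}$$
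$$cA_k^{-1/3}\le\mathbb Eg_k\le\omega A_k^{-1/3},\qquad\|D_k\psi\|^2\le2\omega kA_k^{2/3}.\tag{3.5}$$

*Proof.* With $S=\{k\}$, (3.3) gives both upper bounds in (3.5), and also
$$\mathbb E[g_ku^2]\le\omega A_k^{-1/3}\|u\|_2^2+A_k^{-1}\mathcal E(u).$$
Let $M_k=\sum_{i=0}^{k-1}\lambda^{-i/3}$, so that $M_k\le3\sum_{i=0}^{k-1}\lambda^{-i}$. Then $A_k^{-1/3}\le(3/2)^{1/3}(M_k-M_{k-1})M_k^{-1/3}$, and therefore
$$\sum_kA_k^{-1/3}\le(3/2)^{4/3}M_n^{2/3}\le9\cdot2^{-4/3}N^{2/3}.$$
Summing over $k$ and using $A_k\ge2$ gives the first bound in (3.4). The second follows in the same way from $A_k\ge\lambda^{i-1}A_{k-i+1}$.

Cutting so that $\{k\}$ is a block gives $\|\partial_k\psi\|^2\le4\omega A_k^{2/3}$. By the Hardy and Jensen inequalities, $\|\partial_k\psi\|^2\ge\frac14\mathbb Eg_k^{-2}\ge\frac14(\mathbb Eg_k)^{-2}$. This is the lower bound in (3.5). ∎

**Proof of the upper bound in Theorem 1.** For $h\in\mathbb R^n$, consider the normalized states
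$$\psi_t(g)=e^{t\sum_kh_k/2}\,\psi(e^{th_1}g_1,\dots,e^{th_n}g_n).$$
With $M_{jk}=(D_j\psi,D_k\psi)$,
$$q(\psi_t)=\tfrac12\sum_{j,k}(\alpha_j\cdot\alpha_k)e^{t(h_j+h_k)}M_{jk}+\sum_ke^{-th_k}A_k\mathbb Eg_k .$$
This is minimal at $t=0$ for every $h$, so $\sum_j(\alpha_j\cdot\alpha_k)M_{jk}=A_k\mathbb Eg_k$. In particular, for $k<n$ and with $M_{01}=0$,
$$M_{k,k+1}\le2M_{kk}+|M_{k-1,k}|\le CkA_k^{2/3}.$$
Writing $(h_j+h_k)^2=2h_j^2+2h_k^2-(h_j-h_k)^2$, we find that the second derivative of $q(\psi_t)$ at $0$ is
$$\mathcal Q=3\sum_kh_k^2A_k\mathbb Eg_k+\sum_{k<n}(h_k-h_{k+1})^2M_{k,k+1}.$$
The derivative $\dot\psi$ at $t=0$ is orthogonal to $\psi$ and satisfies $q(\dot\psi)-E_n\|\dot\psi\|^2=\mathcal Q/2$. Hence $\|\dot\psi\|^2\le\mathcal Q/(2\gamma)$.

Let $v_i=\sum_{k\ge i}h_k\mathbb Eg_k$ and $F=v\cdot x$, so that $\mathrm{Var}F\le|v|^2/(2\gamma)$. Differentiating $(\psi_t,F\psi_t)$ at $0$ gives
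$$|v|^2=-2(\dot\psi,(F-\mathbb EF)\psi)\le\sqrt{\mathcal Q}\,|v|/\gamma .$$
Thus $\gamma^2\le\mathcal Q/|v|^2$.

Take $r=\lceil N/2\rceil$ and $h_k=(r+1-k)_+/r$. Since $1-1/\lambda\le1/N$, we have $\lambda^{r-1}\le2$, so $A_k\le4r$ for $k\le r$. By (3.5), $\mathcal Q\le Cr^{5/3}$, and $v_i\ge cr^{2/3}$ for $i\le\lceil r/2\rceil$. Hence $\gamma^2\le Cr^{-2/3}$. ∎

## 4. The gradient semigroup, and the lower bound

Let $(e_j)$ be the standard basis, $b_j=e_1+\dots+e_j$ and $\mathbf 1=b_n$. The basis $(b_j)$ is dual to $(\alpha_j)$ and generates the cone $\overline\Omega$. Inequalities between vectors are coordinatewise.

**Lemma 4.1.** The matrix of $W=-\nabla^2\log\psi$ has nonpositive off-diagonal entries in each of the bases $(e_j)$ and $(b_j)$, and $W\mathbf 1\ge0$. In particular $W$ is diagonally dominant, so $\psi$ is log-concave.

*Proof.* Let $\zeta\ge0$ be smooth and convex, zero exactly on $[0,\infty)$, and affine near $-\infty$. On $\mathbb R^n$ set
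$$V_L=V+L\sum_k\zeta(g_k),\qquad Z_L(t,x)=\mathbb E\exp\Big(-\int_0^tV_L(x+B_s)\,ds\Big),$$
with $B$ a Brownian motion. The Hessian $\nabla^2V_L=L\sum_k\zeta''(g_k)\alpha_k\alpha_k^{\mathsf T}$ has the three stated properties, because $\alpha_i\cdot\alpha_j\le0$ for $i\ne j$.

Differentiation under the expectation shows that all spatial derivatives of $\log Z_L$ of positive order are bounded, on bounded time intervals. The matrix $M=-\nabla^2\log Z_L$ solves
$$\partial_tM=\tfrac12\Delta M+\nabla\log Z_L\cdot\nabla M-M^2+\nabla^2V_L,\qquad M(0)=0.$$
Let $Y$ be the diffusion with drift $\nabla\log Z_L(t-s,\cdot)$ at time $s$. For any constant $\Lambda$,
$$M(t,x)=\mathbb E_x\int_0^te^{-\Lambda s}\big(\nabla^2V_L+\Lambda M-M^2\big)(t-s,Y_s)\,ds .$$
Work in either basis, take $\Lambda$ large, and put $d(t)=\sup_{x,\,i\ne j}M_{ij}(t,x)_+$. For $i\neq j$,
$$(\Lambda M-M^2)_{ij}=(\Lambda-M_{ii}-M_{jj})M_{ij}-\sum_{k\ne i,j}M_{ik}M_{kj}\le\text{const}\cdot d .$$
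Gronwall's lemma gives $d=0$. In the standard basis, $\Lambda-M$ now has bounded nonnegative entries. Applying the integral formula to $\mathbf 1$, and Gronwall's lemma to the negative part, gives $M\mathbf 1\ge0$.

As $L\to\infty$, $Z_L$ converges on $\Omega$ to the partition function $Z_\infty$ with killing on $\partial\Omega$. Since $Z_\infty(1,x)\le\text{const}\cdot e^{-V(x)}$, the function $e^{tE_n}Z_\infty(t,\cdot)$ converges in $L^2(\Omega)$ to a positive multiple of $\psi$. It therefore converges almost everywhere along a subsequence. The logarithms are concave, so both limits are locally uniform. The three properties are linear inequalities for the Hessian, so they pass to the limit in distributions. ∎

We will use Borell's lemma [Bo]: a nonnegative log-concave random variable $Y$ satisfies
$$\mathbb P(Y>t)\le Ce^{-ct/\mathbb EY}.\tag{4.1}$$
By Lemma 4.1 this applies to each $x_i$.

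The diffusion $X_t$ never leaves $\Omega$. Couple its copies through the same Brownian motion. Then $J_t=\partial X_t/\partial X_0$ solves $\dot J_t=-W(X_t)J_t$ with $J_0=I$. By Lemma 4.1, $J_t$ has nonnegative entries, preserves $\overline\Omega$, and satisfies $J_t\mathbf 1\le\mathbf 1$. The transpose $J_t^{\mathsf T}$ is the corresponding matrix for the time-reversed path, so it has the same properties. In particular $J_t$ is a Euclidean contraction. For vector fields $v$, define
$$Q_tv(x)=\mathbb E_x[J_t^{\mathsf T}v(X_t)].$$
Then $|Q_tv|\le P_t|v|$, and $Q_t$ is self-adjoint on $L^2(\mathbb P;\mathbb R^n)$ by reversibility. Moreover
$$\nabla P_tF=Q_t\nabla F.\tag{4.2}$$
For $F\in C_c^\infty(\Omega)$ this follows by dominated convergence, since log-concavity makes the coupling contract distances. It extends to the form domain by density.

**Proposition 4.2.** Let $a=(a_1,\dots,a_n)$. Almost everywhere,
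$$\int_0^\infty t\,Q_ta(x)\,dt=\frac x3.\tag{4.3}$$
Consequently, for every square-integrable vector field $v\ge0$,
$$\int_0^\infty t\,\langle v,Q_tv\rangle\,dt\le\sum_i\mathbb E\Big[\frac{x_i}{3a_i}v_i^2\Big].\tag{4.4}$$

*Proof.* By (2.3) and completeness of the eigenfunctions,
$$\int_0^\infty t\,P_t(V-\mathbb EV)\,dt=K^{-2}(V-\mathbb EV)=\tfrac16\big(|x|^2-\mathbb E|x|^2\big),$$
with convergence in the form norm. Taking gradients gives (4.3). Next, insert
$$2v_i(X_0)v_j(X_t)\le\frac{a_j}{a_i}v_i(X_0)^2+\frac{a_i}{a_j}v_j(X_t)^2$$
in the definition of $Q_t$. By self-adjointness, $\langle v,Q_tv\rangle\le\sum_i\mathbb E[a_i^{-1}v_i^2(Q_ta)_i]$. Integrate against $t\,dt$. ∎

**A monotone eigenfunction.** Choose $F\in C_c^\infty(\Omega)$ not orthogonal to the $\gamma$-eigenspace of $K$. Choose $b\in\Omega$ with $b+\nabla F\in\overline\Omega$ everywhere. At least one of $b\cdot x$ and $F+b\cdot x$ has nonzero projection on that eigenspace; call it $F_1$. The projection is the form-norm limit of $e^{\gamma t}P_t(F_1-\mathbb EF_1)$. By (4.2), its gradient lies in $\overline\Omega$. So we may fix, for the rest of the paper, a function $f$ with
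$$Kf=\gamma f,\qquad\|f\|_2=1,\qquad\partial_1f\ge\partial_2f\ge\dots\ge\partial_nf\ge0 .$$
Since $Q_t\nabla f=e^{-\gamma t}\nabla f$, we have $P_t|\nabla f|\ge e^{-\gamma t}|\nabla f|$. Pairing with $|\nabla f|$ and letting $t\downarrow0$ gives
$$\mathcal E(|\nabla f|)\le\gamma\|\nabla f\|_2^2.\tag{4.5}$$

**Proof of the lower bound in Theorem 1.** Apply (4.4) to $v=\nabla f$, and then use (3.4) and (4.5):
$$6\gamma^{-2}\|\nabla f\|_2^2\le\mathbb E[x_1|\nabla f|^2]\le N^{2/3}(8.4+2.25\gamma)\|\nabla f\|_2^2 .$$
If $\gamma\le1$, this gives $\gamma^2\ge\frac6{10.65}N^{-2/3}\ge\frac9{16}N^{-2/3}$. If $\gamma>1$ there is nothing to prove. ∎

## 5. Proof of Theorem 2

For any $\phi:[0,\infty)\to[0,1]$, moving mass towards $0$ shows that
$$\Big(\int_0^\infty\phi\Big)^2\le2\int_0^\infty t\,\phi(t)\,dt.\tag{5.1}$$
By (4.2),
$$\mathrm{Cov}(X_n^i(0),X_n^j(t))=\tfrac12\int_t^\infty\langle e_i,Q_se_j\rangle\,ds\ge0.\tag{5.2}$$
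Take $t=0$ and $i=j$. Then (5.1), (4.4) and (3.4) give
$$\mathrm{Var}(x_i)\le\tfrac12\Big(\frac{2\,\mathbb Ex_i}{3a_i}\Big)^{1/2}\le N^{1/3}\lambda^{-2(i-1)/3}.\tag{5.3}$$

**Proposition 5.1.** For every $u$ in the form domain with bounded support,
$$\mathrm{Ent}(u^2)\le2\sum_i\mathbb E\big[\sqrt{x_i/3}\,(\partial_iu)^2\big].$$

*Proof.* It suffices to treat $u\in C_c^\infty(\Omega)$. Let $F=u^2+\eta$ with $\eta>0$, and put $v_j=(\partial_jF)^2/F\le4(\partial_ju)^2$. By (4.2), Cauchy–Schwarz and $J_t^{\mathsf T}\mathbf 1\le\mathbf 1$, we have $(\partial_iP_tF)^2\le P_tF\cdot(Q_tv)_i$. Hence
$$\mathrm{Ent}(F)=\frac12\int_0^\infty\mathbb E\frac{|\nabla P_tF|^2}{P_tF}\,dt\le\frac12\int_0^\infty\langle v,Q_t\mathbf 1\rangle\,dt .$$
Since $\mathbf 1\le a/2$, (4.3) and (5.1) give $\int_0^\infty(Q_t\mathbf 1)_i\,dt\le\sqrt{x_i/3}$. Let $\eta\downarrow0$. ∎

**Lemma 5.2.** Let $Z=\sum_i\mathbb E\,\partial_if$. Then
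$$\|f\|_4\le C,\qquad Z\ge c\sqrt\gamma,\qquad\sum_ia_i\,\mathbb E\,\partial_if\le CZ .$$

*Proof.* We first show that
$$u\ge0,\quad\mathcal E(u)\le2\gamma\|u\|_2^2\quad\Longrightarrow\quad\|u\|_2\le C\|u\|_1.\tag{5.4}$$
Normalize $\|u\|_2=1$. By (3.4) and Theorem 1, $\mathbb E[x_1u^2]\le M:=CN^{2/3}$. Put $\tilde u=u\min\{1,(3-x_1/M)_+\}$. Then $\|\tilde u\|_2^2\ge\frac12$. By Proposition 5.1 and Theorem 1, $\mathrm{Ent}(\tilde u^2)\le C\sqrt M(\gamma+M^{-2})\le C$. Jensen's inequality gives
$$\mathbb E\tilde u\ge\|\tilde u\|_2\exp\Big(-\frac{\mathrm{Ent}(\tilde u^2)}{2\|\tilde u\|_2^2}\Big)\ge c,$$
which proves (5.4).

Testing $Kf=\gamma f$ against $f\min(|f|,L)^2$ shows that $u=|f|\min(|f|,L)$ satisfies $\mathcal E(u)\le\frac43\gamma\|u\|_2^2$. Apply (5.4) and let $L\to\infty$ to get $\|f\|_4\le C$.

By (4.5) and (5.4), $Z\ge\mathbb E|\nabla f|\ge c\|\nabla f\|_2=c\sqrt{2\gamma}$.

Finally, (2.1) and (2.3) give $3\,\mathbb E[a\cdot\nabla f]=\gamma^2\,\mathbb E[x\cdot\nabla f]$. By (5.3), $\sum_i\mathrm{Var}(x_i)\le3N^{4/3}$. Therefore
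$$\mathbb E[x\cdot\nabla f]\le Z\,\mathbb Ex_1+\Big(2\gamma\sum_i\mathrm{Var}(x_i)\Big)^{1/2}\le CN^{2/3}Z .$$
Theorem 1 finishes the proof. ∎

**Proof of Theorem 2.** For $\mathbf X_n$, part (b) follows from the Markov property and the spectral theorem. Part (a) follows from (b), (5.2) and (5.3).

Fix $\lambda>1$. Since $\partial_if$ decreases in $i$, Lemma 5.2 gives $Z\le r\,\mathbb E\partial_1f+CZ\lambda^{-r}$ for every $r$. Choose $r$ with $C\lambda^{-r}\le\frac12$. By (2.1), Lemma 5.2 and Theorem 1, $\langle f,x_1\rangle=\mathbb E\partial_1f/(2\gamma)$ is bounded away from zero uniformly in $n$. By the spectral theorem and (5.3), the function
$$t\mapsto e^{\gamma_n^\lambda t}\,\mathrm{Cov}(X^1_n(0),X^1_n(t))$$
is nonincreasing and takes values in an interval $[c_\lambda,C_\lambda]\subset(0,\infty)$ independent of $n$.

By (3.4) and (4.1), all moments of $x_1$ are bounded uniformly in $n$, so the covariances converge to those of $\mathbf X$. Hence, for every limit point $\gamma_*$ of $(\gamma_n^\lambda)_n$, the function $e^{\gamma_*t}\mathrm{Cov}(X^1(0),X^1(t))$ is nonincreasing with values in $[c_\lambda,C_\lambda]$. This determines $\gamma_*$, so $\gamma_n^\lambda$ converges, and (a) and (c) follow. Part (b) passes to the limit for bounded continuous cylinder functions, and then to $L^2$ by density. ∎

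## 6. The limit shape

From now on $\varepsilon=\log\lambda\downarrow0$ and $n\varepsilon\to\infty$. Put
$$m=\varepsilon^{-2/3},\qquad\ell=\log(1/\varepsilon),\qquad\beta=(\pi^2/6)^{1/3},\qquad\xi(s)=\beta\int_s^\infty(e^t-1)^{-1/3}dt .$$
By Theorem 1, $\gamma\asymp\varepsilon^{1/3}=m^{-1/2}$.

**Proposition 6.1.** We have $\max_{i\le n}|m^{-1}\mathbb Ex_i-\xi(\varepsilon i)|\to0$.

*Proof.* Consider a block $B=\{l,\dots,l+r-1\}\subset\{1,\dots,n\}$. Let $\tau_r$ be the value of $E_B$ when all $A_k$ are replaced by $1$. Multiplying all $A_k$ by $\theta$ multiplies $E_B$ by $\theta^{2/3}$. Hence $A_l^{2/3}\tau_r\le E_B\le A_{l+r-1}^{2/3}\tau_r$.

We compute $\tau_r$ from the case $\lambda=1$. There $\psi$ is a Slater determinant of Airy functions [IVW]. So $E_n=2^{1/3}\sum_{k\le n}\omega_k$, where $-\omega_k$ are the Airy zeros and $\omega_k\sim(3\pi k/2)^{2/3}$. Thus $E_n\sim\tau\sum_{k\le n}A_k^{2/3}$ with $\tau=(3\pi)^{2/3}/2$. Cutting at the multiples of $r$ in (3.2) and letting $n\to\infty$ gives $|\tau_r-r\tau|\le\omega$.

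Return to $\lambda=e^\varepsilon$, so that $A_k=2(e^{\varepsilon k}-1)/(e^\varepsilon-1)$. Fix a large $r$ and a small $\eta>0$, and suppose $\varepsilon l\in[\eta,1/\eta]$. Then $A_k=(1+o(1))A_l$ on $B$, uniformly in $l$. Cutting at the two ends of $B$ in (3.3) gives $q_B(\psi)\le E_B+CA_l^{2/3}$.

Let $\Pi=\sum_{k=l}^{l+r-2}A_k\mathbb Eg_k$. The first assertion of Lemma 3.1, with weights $\theta A_k$, gives
$$q_B(\psi)+(\theta-1)\Pi\ge\theta^{2/3}E_B .$$
Taking $\theta=1\pm r^{-1/2}$ yields $\Pi=\frac23E_B+O(\sqrt r\,A_l^{2/3})$. Using (3.5) for the last gap, we get
$$\sum_{k\in B}\mathbb Eg_k=\big(\tfrac23\tau+O(r^{-1/2})+o(1)\big)\sum_{k\in B}A_k^{-1/3}.$$
Now sum over blocks in $\mathbb Ex_i=\sum_{k\ge i}\mathbb Eg_k$. Bound the incomplete blocks, and the indices with $\varepsilon k\notin[\eta,1/\eta]$, by (3.5). Let $\varepsilon\to0$, then $r\to\infty$ and $\eta\to0$. Since $\frac23\tau\,2^{-1/3}=\beta$, the Riemann sums converge to $\xi$. ∎

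We record two fluctuation bounds. By (3.4) and (4.1),
$$\mathbb P(x_j>zm)\le C\exp(-cz\,e^{\varepsilon j/3}).\tag{6.1}$$
For Lipschitz $F$, the Poincaré inequality applied to $F^2$ and $F^4$, together with Hölder's inequality, gives
$$\|F\|_p\le C\big(\|F\|_2+\gamma^{-1/2}\|\nabla F\|_p\big),\qquad p\in\{4,8\}.\tag{6.2}$$
In particular,
$$\|x_i-\mathbb Ex_i\|_8\le C\gamma^{-1/2}\le Cm\sqrt\varepsilon.\tag{6.3}$$

**The chemical potential.** Let $H^-$ be the Hamiltonian with the $n-1$ tilts $(a_2,\dots,a_n)$. Let $H^+$ be the one with the $n+1$ tilts $(2/\lambda,a_1,\dots,a_n)$. By scaling, their ground state energies are $\lambda^{2/3}E_{n-1}$ and $\lambda^{-2/3}E_{n+1}$. Put $\mu_n=E_n-\lambda^{2/3}E_{n-1}$. Then
$$2\,\mathbb EX^1_n(0)\le\mu_n\le2\lambda^{-1/3}\,\mathbb EX^1_{n-1}(0)+2^{2/3}\omega .$$
For the lower bound, drop $\frac12\|\partial_1\psi\|^2$ from $q(\psi)$. For the upper bound, use the ground state of $H^-$ times the Airy ground state in $g_1$, as in Lemma 3.1. By Proposition 6.1, $\mu_n/m\to2\xi(0)$.

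Since $\mu_n\ge0$ for all $n$, there are arbitrarily large $n$ with $\mu_{n+1}\ge\mu_n-\varepsilon$. For each $\lambda$, fix such an $n\ge\varepsilon^{-2}$ that also satisfies $|\gamma_n^\lambda-\gamma(\lambda)|\le\varepsilon$. Then
$$K^-:=H^--E_n+\mu_n\ge0,\qquad K^+:=H^+-E_n-\mu_n\ge\lambda^{-2/3}\mu_{n+1}-\mu_n\ge-C\gamma.\tag{6.4}$$

**The mean field.** For a finite configuration $\mathbf z$ with points $z_1\ge z_2\ge\cdots$, set
$$U(y;\mathbf z)=2y-(\lambda-1)\sum_ja_j(z_j-y)_+ .$$
Inserting a point at $y$ increases the potential by $U(y;\mathbf z)$ when we pass from $H^-$ to $H$. It increases the potential by $\lambda^{-1}U(y;\mathbf z)$ when we pass from $H$ to $H^+$. Indeed, in both cases the points below $y$ keep their tilts, and the tilts of the points above $y$ are divided by $\lambda$. Define
$$\bar U(y)=\mathbb E\,U(y;x),\qquad\tilde U=U-\bar U,\qquad w=\mu_n-\bar U .$$
The function $w$ is convex and $C^1$, with $w'\le-2$. By Proposition 6.1, (6.3) and the domination provided by (6.1), for $z>0$,
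$$m^{-1}w(mz)\longrightarrow\mathsf w(z):=2\xi(0)-2z+2\int_0^\infty e^s(\xi(s)-z)_+\,ds .$$
The limit is $C^1$. By convexity, this convergence and $w'(mz)\to\mathsf w'(z)$ both hold locally uniformly on $(0,\infty)$. Differentiating, and then integrating from $\mathsf w(\xi(0))=0$, gives
$$\mathsf w'(\xi(s))=-2e^s,\qquad\mathsf w(\xi(s))=3\beta(e^s-1)^{2/3}.\tag{6.5}$$

## 7. The kinetic term

We now show that the kinetic energy in (2.2) may be replaced by the local Fermi energy $w$. From here on, constants may depend on the test functions.

**Proposition 7.1.** Fix $\chi_0\in C_c^\infty((0,\infty))$ and put $\chi(y)=\chi_0(y/m)$. Then
$$\tfrac12\sum_i\int_\Omega\chi(x_i)^2\,\partial_i\psi\,\partial_i(f\psi)-\sum_i\big\langle f,(w\chi^2+\tfrac12\chi\chi'')(x_i)\big\rangle=O(\gamma\ell^3).\tag{7.1}$$

*Proof.* Let $I=[y_0,y_1]$ contain the support of $\chi$ in its interior, with $y_0/m>0$ and $y_1/m$ fixed. On $I$ we have $|w|+|\bar U|\le Cm$. By (6.1) and the triangle inequality,
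$$\Theta:=\sum_ja_j^2\,\mathbf 1_{\{x_j>y_0\}}\quad\text{satisfies}\quad\|\Theta\|_4\le C/\varepsilon.\tag{7.2}$$

Identify functions on the $r$-particle chamber isometrically with antisymmetric functions on $(0,\infty)^r$. Let $\Psi_0$ and $\Psi_1$ correspond to $\psi$ and $f\psi$, and let $\Psi$ denote either one. For $u\in L^2(I)$, define operators from $r$ to $r-1$ particles by
$$(\mathsf c(u)\Phi)(\mathbf z)=\sqrt r\int u(y)\Phi(y,\mathbf z)\,dy,\qquad(R(u)\Phi)(\mathbf z)=\sqrt r\int u(y)\tilde U(y;\mathbf z)\Phi(y,\mathbf z)\,dy .$$
The annihilation operator $\mathsf c(u)$ satisfies $\mathsf c(u)^*\mathsf c(u)+\mathsf c(u)\mathsf c(u)^*=\|u\|^2$. In particular its norm is at most $\|u\|$.

**Step 1: the fluctuating potential.** We show that
$$\|R(u)\Psi\|+\|R(u)^*\Psi\|\le C\gamma\ell\,\|u\|.\tag{7.3}$$
For $l\ge1$, let $\mathcal J_l$ be the set of dyadic subintervals of $I$ of generation $l$ that are right halves of their parents. For $J=[s,t]\in\mathcal J_l$, let $J^-$ be the corresponding left half, and put $\Delta_J=\tilde U(t;\cdot)-\tilde U(s;\cdot)$. For almost every $y\in I$,
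$$\tilde U(y;\cdot)=\tilde U(y_1;\cdot)-\sum_{l\ge1}\sum_{J\in\mathcal J_l}\mathbf 1_{J^-}(y)\,\Delta_J,$$
and for fixed $n$ the series converges uniformly.

The function $\Delta_J$ depends only on the points above $s$, so inserting a point of $J^-$ does not change it. Likewise $\tilde U(y_1;\cdot)$ is unchanged by inserting a point of $I$. Therefore
$$R(u)\Psi=\mathsf c(u)\big[\tilde U(y_1;\cdot)\Psi\big]-\sum_{l\ge1}\sum_{J\in\mathcal J_l}\mathsf c(u\mathbf 1_{J^-})\big[\Delta_J\Psi\big].$$
The same formula holds with $R^*$ and $\mathsf c^*$. Put $F_0=|\tilde U(y_1;\cdot)|$ and $F_l=(\sum_{J\in\mathcal J_l}\Delta_J^2)^{1/2}$. By Cauchy–Schwarz over $J$ and the bound $\|f\|_4\le C$, the left side of (7.3) is at most $C\|u\|\sum_{l\ge0}\|F_l\|_4$.

Each $\Delta_J$ has mean zero, and $\partial_j\Delta_J=(\lambda-1)a_j\mathbf 1_{\{x_j\in J\}}$. Hence
$$|\nabla F_l|^2\le\sum_{J\in\mathcal J_l}|\nabla\Delta_J|^2\le C\varepsilon^2\Theta .$$
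The Poincaré inequality for each $\Delta_J$, followed by (6.2) and (7.2), gives $\|F_l\|_4\le C\sqrt{\varepsilon/\gamma}\le C\gamma$. The same argument applies to $F_0$. Also $|\partial_y\tilde U|\le C\varepsilon(\Theta+\mathbb E\Theta)$ on $I$, so $\|F_l\|_4\le Cm2^{-l/2}$ for $l\ge1$. Summing the smaller of the two bounds proves (7.3).

**Step 2: a one-particle eigenvalue count.** Let $T=-\frac12\partial_y^2-w$ on $I$ with Dirichlet conditions. Denote its eigenvalues by $\theta_j$ and its orthonormal eigenfunctions by $u_j$. For an interval $I'\subset I$, let $\mathcal N(\theta,I')$ count the Dirichlet eigenvalues on $I'$ below $\theta$.

For $\theta\ge0$, comparison with a constant potential gives $\mathcal N(\theta,I')\le C|I'|\sqrt{m+\theta}$. For $0<\theta<|I|$, the bound $w'\le-2$ and a translation give $\mathcal N(\theta,[y_0+\theta,y_1])\le\mathcal N(-\theta,I)$. An extra Dirichlet condition at $y_0+\theta$ changes the count by at most one. So, for all $\theta>0$,
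$$\#\{j:|\theta_j|<\theta\}\le1+C\min(\theta,m)\sqrt{m+\theta}.$$
Put $\delta=\gamma\ell$. Integrating against $(\delta+\theta)^{-2}d\theta$ yields
$$\sum_j\frac1{\delta+|\theta_j|}\le\frac{C\ell}{\gamma}.\tag{7.4}$$

**Step 3: occupation numbers.** Write $H\Psi=(E_n+\gamma')\Psi$, where $\gamma'\in\{0,\gamma\}$. For $u\in C^2$ supported in the interior of $I$, the insertion property of $U$ gives
$$K^-\mathsf c(u)\Psi+\mathsf c(Tu)\Psi=\gamma'\,\mathsf c(u)\Psi-R(u)\Psi,$$
$$K^+\mathsf c(u)^*\Psi-\mathsf c(Tu)^*\Psi=\mathsf c\big(\gamma'u-(1-\lambda^{-1})\bar Uu\big)^*\Psi+\lambda^{-1}R(u)^*\Psi .$$
Take $u=\chi u_j$, for which $Tu=\theta_ju-\chi'u_j'-\frac12\chi''u_j$. Let $\mathsf c_j$ stand for $\mathsf c$ if $\theta_j\ge0$, and for $\mathsf c^*$ if $\theta_j<0$. Set
$$t_j=\|\mathsf c_j(\chi u_j)\Psi\|,\qquad\rho_j=\|\mathsf c_j(\chi'u_j')\Psi\| .$$
Pair the appropriate identity with $\mathsf c_j(\chi u_j)\Psi$. Using (6.4), (7.3), $t_j\le C$ and $\varepsilon m\le C\gamma$, we obtain
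$$(\delta+|\theta_j|)\,t_j\le C\delta+\rho_j .$$

If $\theta_j\le m$, then $\|u_j'\|\le C\sqrt m$, so $\rho_j\le C\gamma$. For the indices with $\theta_j>m$, we have $\|\sum_jd_ju_j'\|^2\le C\sum_j\theta_jd_j^2$ for all coefficients $d_j$. Apply the dual inequality to $y\mapsto\sqrt n\,\chi'(y)\Psi(y,\mathbf z)$ and integrate over $\mathbf z$. This gives
$$\sum_{\theta_j>m}\frac{\rho_j^2}{\theta_j}\le C\Big(\Psi,\sum_i\chi'(x_i)^2\,\Psi\Big)\le Cm^{-2}\|\Theta\|_2\le C\gamma .$$
Together with (7.4), we conclude that for both choices of $\Psi$,
$$\sum_j|\theta_j|\,t_j^2\le\sum_j\frac{(C\delta+\rho_j)^2}{\delta+|\theta_j|}\le C\gamma\ell^3.\tag{7.5}$$

**Step 4: conclusion.** Expand $\chi\Psi(\cdot,\mathbf z)$ in the basis $(u_j)$. After one integration by parts, the left side of (7.1) equals
$$n\int\big(\chi\Psi_0(\cdot,\mathbf z),\,T[\chi\Psi_1(\cdot,\mathbf z)]\big)\,d\mathbf z=\sum_j\theta_j\big(\mathsf c(\chi u_j)\Psi_0,\,\mathsf c(\chi u_j)\Psi_1\big).$$
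Since $\Psi_0\perp\Psi_1$, the anticommutation relation turns this into
$$\sum_j|\theta_j|\big(\mathsf c_j(\chi u_j)\Psi_0,\,\mathsf c_j(\chi u_j)\Psi_1\big).$$
Cauchy–Schwarz and (7.5) finish the proof. ∎

## 8. Proof of Theorem 3

Define probability measures on $[0,\infty)$ by
$$\nu_\varepsilon=Z^{-1}\sum_i\mathbb E[\partial_if]\,\delta_{\varepsilon i}.$$
By Lemma 5.2, $\int e^s\,d\nu_\varepsilon\le C$, so they are tight. By Theorem 1, every sequence $\varepsilon\to0$ has a subsequence along which $\nu_\varepsilon\to\nu$ weakly and $\gamma\varepsilon^{-1/3}\to\kappa_*\in(0,\infty)$. It suffices to show that $\kappa_*=\kappa$.

**The limiting equation.** Fix $h\in C_c^\infty((0,\infty))$. Let $p(y)=\int_0^yh(t/m)\,dt$, extended to an odd function. The function $h$ is a difference of two squares in $C_c^\infty((0,\infty))$. So Proposition 7.1 applies to the last term of (2.2).

Substitute it, use (2.1), and multiply by $2\gamma/Z$. With $\Xi_i=\gamma^2p-a_ip'+2(wp')'$, the bound $Z\ge c\sqrt\gamma$ gives
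$$Z^{-1}\sum_i\mathbb E\big[\partial_if\;\Xi_i(x_i)\big]=O\big(m^{-3}+\gamma^{3/2}\ell^3\big)\longrightarrow0.\tag{8.1}$$
The error $m^{-3}$ comes from differentiating the terms $p'''$ and $\chi\chi''$.

Choose $y_0$ as in Section 7, so that $|\Xi_i(y)|\le Ca_i\mathbf 1_{\{y>y_0\}}$. Choose $s_0$ with $\xi(s_0)<y_0/(2m)$. Let $\mathcal A$ be the event that $|x_i-\mathbb Ex_i|\le m/\ell$ for all $i\le\lceil s_0/\varepsilon\rceil$. By (6.3), $\mathbb P(\mathcal A^c)\le C\varepsilon^3\ell^8$.

On $\mathcal A$, Proposition 6.1 and (6.5) give $\Xi_i(x_i)=\Xi(\varepsilon i)+o(1)$ uniformly in $i$, where
$$\Xi(s)=\kappa_*^2\int_0^{\xi(s)}h\;-\;6e^sh(\xi(s))+6\beta(e^s-1)^{2/3}h'(\xi(s)).$$
(For $i\ge s_0/\varepsilon$ both sides vanish.) By Cauchy–Schwarz and (7.2), replacing $\Xi_i(x_i)$ by $\Xi(\varepsilon i)$ on $\mathcal A^c$ changes (8.1) by at most
$$CZ^{-1}\|\nabla f\|_2\,\varepsilon^{-1/2}\,\mathbb P(\mathcal A^c)^{1/4}\le C\varepsilon^{1/4}\ell^2 .$$
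Hence $\int\Xi\,d\nu=0$.

Put $\varphi(s)=(e^s-1)h(\xi(s))$ and $\sigma=\kappa_*^2\beta/6$. Since $\xi'=-\beta(e^s-1)^{-1/3}$, the identity $\int\Xi\,d\nu=0$ reads
$$\int\varphi'\,d\nu=\sigma\int_0^\infty(e^t-1)^{-4/3}\varphi(t)\,\nu([0,t])\,dt=\int_0^\infty\varphi'(s)\varrho(s)\,ds,\tag{8.2}$$
where
$$\varrho(s)=\sigma\int_s^\infty(e^t-1)^{-4/3}\,\nu([0,t])\,dt .$$
The function $\varrho$ is strictly positive, is $O(s^{-1/3})$ at $0$, and decays exponentially. In particular $\varrho\in L^1\cap L^2$.

**Identifying $\sigma$.** Every $\varphi\in C_c^\infty((0,\infty))$ arises from some $h$. So $\nu-\varrho\,ds$ is a multiple of Lebesgue measure on $(0,\infty)$. The multiple is zero because both measures are finite. Next take $h$ with $\varphi'(0)=h(\xi(0))\ne0$. Then (8.2) gives $\nu(\{0\})=0$.

Thus $\nu=\varrho\,ds$. The definition of $\varrho$ now says $\varrho=\sigma\mathcal G\varrho$, where $\mathcal G$ has the positive symmetric kernel
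$$\mathcal G(s,s')=\int_{\max(s,s')}^\infty(e^t-1)^{-4/3}dt .$$
Since $\varrho$ is a positive $L^2$ eigenfunction, Schur's test gives $\|\mathcal G\|=1/\sigma$.

On the other hand, $\mathcal G=\mathcal S\mathcal S^*$ with $\mathcal S\phi(s)=\int_s^\infty(e^t-1)^{-2/3}\phi(t)\,dt$. Substituting $u=\mathcal S\phi$ in the definition of $\sigma_1$ gives $\|\mathcal S\|^2=1/\sigma_1$. Therefore $\sigma=\sigma_1$, and
$$\kappa_*=\sqrt{6\sigma_1/\beta}=(36/\pi)^{1/3}\sqrt{\sigma_1}=\kappa .$$
Since $|\gamma-\gamma(\lambda)|\le\varepsilon$ and $\varepsilon\sim\lambda-1$, Theorem 3 follows. ∎
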